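\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\MM}{\mathfrak M}
\newcommand{\p}{\mathfrak p}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\Bst}{B_{\mathrm{st}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\cKur}{\breve{K}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
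\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\upi}{\underline{\varpi}}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfz}{\mathbf z}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Arithmetic Breuil-Kisin-Fargues modules]{A short proof of the classification of arithmetic Breuil-Kisin-Fargues modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued $p$-adic field with perfect residue field. We give a short proof of Du's description of lattices in de Rham, log-crystalline and crystalline representations of $G_K$ by Breuil-Kisin-Fargues $G_K$-modules. A computation with one change of basis matrix replaces the study of equivariant vector bundles on the Fargues-Fontaine curve. We also prove the equality $\Bbar^{G_K}=K_0$, which the crystalline criterion requires and which Du left open. That criterion holds for all modules when stated with a fixed basis, and for arithmetic modules when stated as a dimension count. We determine exactly which other modules satisfy the dimension count.
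\end{abstract}

\maketitle

\section{Introduction}

\subsection{Review of the work of Fargues and Du}
A theorem of Fargues classifies finite free Breuil-Kisin-Fargues (BKF) modules by pairs $(T,\Xi)$, with $T$ a finite free $\Z_p$-module and $\Xi$ a $\BdR^+$-lattice in $T\otimes\BdR$. When $T$ is a lattice in a de Rham representation $V$ of $G_K$, the choice $\Xi=\DdR(V)\otimes_K\BdR^+$ produces a BKF module $\MM(T)$ with an action of $G_K$. In \cite{Du}, Du characterizes the modules that arise in this way, and reads off from $\MM(T)$ whether $V$ is log-crystalline (that is, semistable) or crystalline.

His criteria involve the base changes $\MM_{\Cp}$, $\MM_{\cKur}$ and $\MM_{\Bbar}$ of a BKF module $\MM$ to three quotients of $\Ainf[\frac1p]$:
\[
\Cp,\qquad \cKur=W(\overline k)[\tfrac1p],\qquad \Bbar=\Ainf[\tfrac1p]/\p .
\]
Here $\p$ is generated by the Teichm\"uller lifts of the topologically nilpotent elements of $\Cp^\flat$.

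\begin{defn}
A BKF $G_K$-module $\MM$ is \emph{arithmetic} if $\MM_{\Cp}$ has a $G_K$-fixed basis.
\end{defn}

\subsection{Arithmetic Breuil-Kisin-Fargues modules and essential images}
Our purpose is to give a short proof of the following form of \cite[Theorem 1.8]{Du}.

\begin{thm}\label{main}
Let $\MM$ be a BKF $G_K$-module of rank $d$.
\begin{enumerate}
\item The functor $T\mapsto\MM(T)$ is an equivalence from the category $\Rep^{\mathrm{dR}}_{\Z_p}(G_K)$ of lattices in de Rham representations to the category of arithmetic BKF $G_K$-modules.
\item We have $\MM\simeq\MM(T)$ with $T$ log-crystalline if and only if $\MM$ is arithmetic and $\MM_{\cKur}$ has a $G_K$-fixed basis. In place of a fixed basis, it suffices that the inertia group $I_K$ acts trivially on $\MM_{\cKur}$.
\item The following are equivalent:
\begin{enumerate}
\item $\MM\simeq\MM(T)$ with $T$ crystalline;
\item $\MM_{\Bbar}$ has a $G_K$-fixed basis over $\Bbar$;
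\item $\MM$ is arithmetic and $\dim_{K_0}(\MM_{\Bbar})^{G_K}=d$.
\end{enumerate}
\end{enumerate}
\end{thm}

The rational version \cite[Theorems 1.4 and 1.6]{Du}, which concerns the Fargues-Fontaine-Scholze functor, follows formally (Corollary~\ref{rational}). For $\MM=\Ainf$, the implication from (a) to (c) is the next statement, which is left open in \cite[Remark 4.12]{Du}. Any complete proof of (3) must therefore include it.

\begin{thm}[\S\ref{subinv}]\label{inv}
We have $\Bbar^{G_K}=K_0$.
\end{thm}

Part (3) differs from the printed statement in one respect. In \cite{Du}, condition (c) appears without the word ``arithmetic'', although the proof there works with a fixed basis, as in (b). With (b), arithmeticity is indeed a conclusion and not a hypothesis. It cannot be dropped from (c), by the following complement.

\begin{thm}[\S\ref{secdim}]\label{dim}
Let $\MM$ be a BKF $G_K$-module of rank $d$ with \'etale realization $T$. Then $\dim_{K_0}(\MM_{\Bbar})^{G_K}=d$ if and only if $T$ is crystalline and $\MM(T)\subset\MM$. In particular, $\Z_p(-1)\otimes\Ainf$ satisfies the dimension condition, although it is not arithmetic.
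\end{thm}

\subsection{Comparison with earlier proofs}
The proof in \cite{Du} computes the Galois action on the vector bundle attached to a $(\varphi,N,G_K)$-module. It transfers this action to $\MM\otimes\Bcris^+$ by using the equivalences between vector bundles and $\varphi$-modules over several period rings, and by following the construction behind Fargues' theorem.

We use only the statement of Fargues' theorem. Consider the matrix comparing a basis of $\MM(T)$ with a basis of the $(\varphi,N)$-module of $T$. It is invertible over $\BdR^+$ by the definition of $\MM(T)$, and its Frobenius equation then forces it to be invertible over $\Bst^+$. Part (2), and the implication from (a) to (b), follow by specializing this matrix. No vector bundles, slopes or classification of $\varphi$-modules enter the argument. As in \cite{Du}, we take Fargues' theorem and the $p$-adic monodromy theorem as known.

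\begin{rem}
Several steps adapt known arguments.
\begin{enumerate}
\item The deduction of (1) from Tate's theorem is Du's; see \cite[\S2.2]{Du} and \cite[Appendix F]{EG}.
\item Comparisons like Proposition~\ref{compare}, and their specialization to the residue field, occur in the work of Liu \cite{Liu} and Gao \cite{Gao}, where they rest on Kisin modules. Spreading a condition at $\theta$ by Frobenius is a standard device of Fontaine and Berger \cite{Fo,Be}.
\item Lemma~\ref{dwork} is Dwork's trick, which \cite{Du} applies to bases, following \cite{CL,Oz}. Our version does not require the vectors to form a basis over $\Bbar$.
\item For Theorem~\ref{inv} we descend to a Kummer tower and expand in roots of the uniformizer. This is the plan of Le Borgne's proof of the Ax-Sen-Tate theorem \cite{LB}. The additional point is that an irrational Gauss valuation rules out cancellation between different Witt coordinates.
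\end{enumerate}
\end{rem}

\subsection{Structure of the paper}
Parts (1), (2) and (3) of Theorem~\ref{main} are proved in \S\ref{secdR}, \S\ref{secst} and \S\ref{seccris} respectively. Theorem~\ref{dim} is proved in \S\ref{secdim}, which is not needed for the main theorem.

\subsection{Notations and conventions}
Let $k$ be a perfect field of characteristic $p$, and let $K$ be a totally ramified extension of $K_0=W(k)[\frac1p]$ of finite degree $e$, with uniformizer $\varpi$. Let $\Cp$ be the completion of $\overline K$ and $C=\Cp^\flat$. We give $\Ainf=W(\OO_C)$ and $W(C)$ the weak topology, and write $\theta:\Ainf\to\OO_{\Cp}$ for Fontaine's map. The valuations on $\Cp$ and $C$ are normalized by $v(\varpi)=1$ and $v(x)=v(\theta[x])$, and $v_p$ is the usual valuation on $K_0$. The cyclotomic character is $\chi$. Bases are written as row vectors.

\subsubsection{The ideal $\p$}
Fix $\upi=(\varpi,\varpi^{1/p},\dots)$ and $\epsilon=(1,\zeta_p,\dots)$ in $\OO_C$. For $i\in\Z[\frac1p]_{\ge0}$ put $u^i=[\upi^i]$. The letters $\alpha,\beta,\delta$ denote positive elements of $\Z[\frac1p]$. An element $\sum p^n[x_n]$ lies in $u^\delta\Ainf$ exactly when $v(x_n)\ge\delta$ for all $n$. Hence $u^\delta\Ainf$ is closed and $G_K$-stable, and $\Ainf/u^\delta$ is $p$-torsion free and $p$-adically complete. We have $\p=\bigcup_\delta u^\delta\Ainf[\frac1p]$.

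\subsubsection{Period rings}
We use the rings of \cite{Fo}. Put $\mu=[\epsilon]-1$, $\xi=\mu/\varphi^{-1}(\mu)$, $\tilde\xi=\varphi(\xi)$ and $t=\log[\epsilon]$. Recall that $\xi$ generates $\ker\theta$, that $t/\mu$ and $\tilde\xi/p$ are units of $\Acris$, and that $u^{pe}\in p\Acris$. Let $\ell=\log(u/\varpi)\in\BdR^+$. Then $\Bst^+=\Bcris^+[\ell]$ and $\Bst=\Bcris[\ell]$ are polynomial rings, with $\varphi(\ell)=p\ell$, $N=d/d\ell$, and $g\ell-\ell\in\Z_pt$ for $g\in G_K$.

The image of $\ker\theta$ in $\Ainf/u^e$ is $(p)$, so $\Ainf\to\Ainf/u^e$ extends uniquely to $\Acris$. This gives ring maps
\begin{equation}\label{special}
\Bcris^+\longrightarrow\Bbar\longrightarrow\cKur
\end{equation}
which commute with $\varphi$ and $G_K$. Their composite kills $\mu$, and hence $t$.

\subsubsection{Classical results}
We use the following theorems.
\begin{itemize}
\item[(T)] For $n\neq0$, the continuous cohomology groups $H^0(G_K,\Cp(n))$ and $H^1(G_K,\Cp(n))$ vanish \cite[\S3.3]{Ta}.
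\item[(F)] If $x\in\Bcris$ and $\varphi^n(x)\in\BdR^+$ for all $n\ge0$, then $\varphi^2(x)\in\Bcris^+$ \cite[Th\'eor\`eme 5.3.7]{Fo}.
\item[(M)] A de Rham representation becomes log-crystalline over a finite extension of $K$. This is the $p$-adic monodromy theorem of Berger \cite{Be}, Andr\'e, Kedlaya and Mebkhout.
\item[(W)] Let $H\subset G_K$ be the stabilizer of $\upi$, and let $F\subset C$ be the completed perfection of $k((\upi))$. The algebraic closure $\overline F$ of $F$ in $C$ is dense, and $H\simeq\Gal(\overline F/F)$ \cite{Wi}.
\item[(G)] For every real $r>0$, the formula $v_r(\sum p^n[x_n])=\min_n\,(n+r\,v(x_n))$ defines a valuation on $\Ainf[\frac1p]$; in particular $v_r(xy)=v_r(x)+v_r(y)$ \cite[\S1.4]{FF}.
\end{itemize}

\section{Breuil-Kisin-Fargues modules and de Rham representations}\label{secdR}

\subsection{Fargues' classification}

\begin{defn}
A \emph{BKF module} is a finite free $\Ainf$-module $\MM$ with an isomorphism $(\varphi^*\MM)[1/\tilde\xi]\simeq\MM[1/\tilde\xi]$. A \emph{BKF $G_K$-module} has in addition a continuous semilinear action of $G_K$ commuting with $\varphi$. The \emph{\'etale realization} of $\MM$ is $T(\MM)=(\MM\otimes W(C))^{\varphi=1}$, and $V(\MM)=T(\MM)[\frac1p]$.
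\end{defn}

\begin{thm}[Fargues; {\cite[Lemma 4.26, Theorem 4.28]{BMS}, \cite[Theorem 14.1.1]{SW}}]\label{fargues}
For a BKF module $\MM$ we have $\MM\otimes W(C)=T(\MM)\otimes W(C)$, and inside this module $\MM[\frac1\mu]=T(\MM)\otimes\Ainf[\frac1\mu]$. The functor $\MM\mapsto(T(\MM),\MM\otimes\BdR^+)$ is an equivalence onto the category of pairs $(T,\Xi)$, where $T$ is finite free over $\Z_p$ and $\Xi\subset T\otimes\BdR$ is a $\BdR^+$-lattice.
\end{thm}

Thus each pair comes from a unique BKF module $\MM(T,\Xi)\subset T\otimes W(C)$, and $\Xi\subset\Xi'$ if and only if $\MM(T,\Xi)\subset\MM(T,\Xi')$. Since $\mu$ is invertible in $\Bcris$, we also have $\MM\otimes\Bcris=V(\MM)\otimes\Bcris$, compatibly with $\varphi$ and with any Galois action.

\begin{cor}\label{equivariant}
BKF $G_K$-modules are equivalent to pairs $(T,\Xi)$ in which $T$ is a continuous representation of $G_K$ and $\Xi$ is $G_K$-stable.
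\end{cor}

\begin{proof}
If $G_K$ acts on $T$, let it act diagonally on $T\otimes W(C)$. Each $g\in G_K$ commutes with $\varphi$ and preserves the ideals $(\mu)$ and $(\tilde\xi)$, so $g\,\MM(T,\Xi)=\MM(T,g\Xi)$ by uniqueness. Hence $\MM=\MM(T,\Xi)$ is stable exactly when $\Xi$ is. Conversely, a semilinear action on $\MM$ commuting with $\varphi$ induces an action on $T$, and is the restriction of the resulting diagonal action.

Both $T$ and $\MM$ are topological subspaces of $T\otimes W(C)$ and contain a basis of it. So the action is continuous on one if and only if it is continuous on the other, and the same holds for equivariance of morphisms.
\end{proof}

\subsection{Arithmetic modules}
For a lattice $T$ in a de Rham representation $V$, put
\[
\MM(T)=\MM\bigl(T,\ \DdR(V)\otimes_K\BdR^+\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The lattice $\DdR(V)\otimes_K\BdR^+$ is functorial in $T$ and has a fixed basis. So $\MM(T)$ is arithmetic, and $T\mapsto\MM(T)$ is fully faithful by Corollary~\ref{equivariant}.

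Let $\MM$ be arithmetic of rank $d$, and put $V=V(\MM)$ and $\Xi=\MM\otimes\BdR^+$. For $n\ge1$ there is an exact sequence
\[
0\to\Cp(n)^{d}\to\Xi/t^{n+1}\Xi\to\Xi/t^n\Xi\to0 .
\]
By (T), every fixed vector on the right lifts to a fixed vector in the middle. In the limit, a fixed basis of $\Xi/t\Xi=\MM_{\Cp}$ lifts to $d$ fixed vectors of $\Xi$. They form a basis by Nakayama's lemma. Therefore $V$ is de Rham and $\Xi=\DdR(V)\otimes_K\BdR^+$, that is, $\MM=\MM(T(\MM))$.
\end{proof}

\section{Frobenius equations and log-crystalline representations}\label{secst}

\subsection{The change of basis matrix}

\begin{lem}\label{frob}
Let $Y$ be a square matrix over $\Bcris$ with $\varphi(Y)=PYQ$, where $P$ and $Q$ are invertible over $\Bcris^+$. If the entries of $Y$ lie in $\BdR^+$, then they lie in $\Bcris^+$.
\end{lem}

\begin{proof}
By induction $\varphi^n(Y)=P_nYQ_n$, with $P_n$ and $Q_n$ invertible over $\Bcris^+$. So every $\varphi^n(Y)$ has entries in $\BdR^+$. By (F), $Y=P_2^{-1}\varphi^2(Y)Q_2^{-1}$ has entries in $\Bcris^+$.
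\end{proof}

\begin{prop}\label{compare}
Let $T$ be a lattice in a representation $V$ of $G_K$ which is log-crystalline over a finite Galois extension $L/K$. Put $L_0=\Bst^{G_L}$ and $D=(V\otimes\Bst)^{G_L}$. Then, inside $V\otimes\Bst$,
\[
\MM(T)\otimes_{\Ainf}\Bst^+=D\otimes_{L_0}\Bst^+ .
\]
If $V$ is crystalline, then $\MM(T)\otimes_{\Ainf}\Bcris^+=\Dcris(V)\otimes_{K_0}\Bcris^+$.
\end{prop}

\begin{proof}
Choose bases $\bfm$ of $\MM(T)$ and $\bff$ of $D$. Both are bases of $V\otimes\Bst$, so $\bff=\bfm Y$ with $Y\in\GL_d(\Bst)$. Moreover $\bff$ is an $L$-basis of $(V\otimes\BdR)^{G_L}=\DdR(V)\otimes_KL$. Hence $\bff$ and $\bfm$ span the same $\BdR^+$-lattice, and $Y\in\GL_d(\BdR^+)$.

Write $\varphi(\bfm)=\bfm P$, $\varphi(\bff)=\bff\Phi$ and $N(\bff)=\bff N_D$. Here $\Phi\in\GL_d(L_0)$, the matrix $N_D$ over $L_0$ is nilpotent, and $P\in\GL_d(\Bcris^+)$ because $\tilde\xi$ is a unit of $\Bcris^+$. The vectors of $\bfm$ lie in $V\otimes\Bcris$, so $N$ kills them. Therefore
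\[
P\varphi(Y)=Y\Phi,\qquad dY/d\ell=YN_D .
\]
Let $Y_0\in\GL_d(\Bcris)$ be the constant term of $Y$ as a polynomial in $\ell$. The two equations give
\[
P\varphi(Y_0)=Y_0\Phi,\qquad Y=Y_0\exp(\ell N_D).
\]
The matrix $\exp(\ell N_D)$ is invertible over $\Bst^+\subset\BdR^+$, so $Y_0\in\GL_d(\BdR^+)$. Lemma~\ref{frob}, applied to $Y_0$ and to $Y_0^{-1}$, shows that $Y_0\in\GL_d(\Bcris^+)$. Thus $Y\in\GL_d(\Bst^+)$. If $V$ is crystalline, take $L=K$; then $N_D=0$ and $Y=Y_0$.
\end{proof}

\subsection{Conditions for log-crystalline representations}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By part (1) we may assume $\MM=\MM(T)$, and by (M) we may choose $L$ and $D$ as in Proposition~\ref{compare}. Extend \eqref{special} to $\Bst^+\to\cKur$ by $\ell\mapsto0$. This map is $G_K$-equivariant, since it kills $g\ell-\ell\in\Z_pt$. Base change along it gives a $G_K$-equivariant isomorphism
\[
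\MM_{\cKur}\simeq D\otimes_{L_0}\cKur .
\]
If $T$ is log-crystalline, take $L=K$; then a basis of $D$ is a fixed basis of $\MM_{\cKur}$. If $\MM_{\cKur}$ has a fixed basis, then $I_K$ acts trivially on it. Finally, if $I_K$ acts trivially on $\MM_{\cKur}$, then $G_K$ acts semilinearly on $D$ through $\Gal(L_0/K_0)$. By Galois descent, $D^{G_K}=(T\otimes\Bst)^{G_K}$ has dimension $d$ over $K_0$, so $T$ is log-crystalline.
\end{proof}

\section{The ring \texorpdfstring{$\Bbar$}{B-bar} and crystalline representations}\label{seccris}

\subsection{Galois invariants of \texorpdfstring{$\Bbar$}{B-bar}}\label{subinv}
We show that an invariant is represented by a series in fractional powers of $u$, and then that this series is constant. The case $j\ne0$ of the first lemma is used only in \S\ref{secdim}.

\begin{lem}\label{baire}
Let $x\in\Ainf$ and $j\in\Z$. If $gx-\chi(g)^jx\in\p$ for all $g\in G_K$, then there is a single $\delta$ such that $gx-\chi(g)^jx\in u^{2\delta}\Ainf$ for all $g\in G_K$.
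\end{lem}

\begin{proof}
The stabilizers of $x$ in $(\Ainf/u^{2/p^n})(-j)$ form an increasing sequence of closed subgroups with union $G_K$. By Baire's theorem one of them is open. It has finite index, so a later one equals $G_K$.
\end{proof}

By a \emph{series} we mean a $p$-adically convergent sum $\sum_i a_iu^i$ over $i\in\Z[\frac1p]_{\geq0}$, where $a_i\in W(k)$ and, for each $n$, all but finitely many $a_i$ are divisible by $p^n$.

\begin{lem}\label{descent}
Let $x\in\Ainf$ satisfy $hx-x\in u^{2\delta}\Ainf$ for all $h\in H$. Then $x$ is congruent modulo $u^\delta\Ainf$ to a series $\sum_{0\le i<\delta}a_iu^i$.
\end{lem}

\begin{proof}
We claim that if $x$ is $H$-fixed modulo $u^\alpha$ and $\beta<\alpha$, then
\begin{equation}\label{onestep}
x=f+u^\beta z+px',\qquad f\in W(k)[u^{1/p^\infty}],\quad z,x'\in\Ainf,
\end{equation}
where $x'$ is $H$-fixed modulo $u^\beta$.

Let $\bar x\in\OO_C$ be the reduction of $x$. By (W) there are a finite Galois extension $E/F$ and $y\in E$ with $v(y-\bar x)\ge\alpha$, and then $v(hy-y)\ge\alpha$ for all $h\in\Gal(E/F)$. Choose $\lambda\in E$ with $\Tr_{E/F}(\lambda)=1$. As $E$ is perfect, we can replace $\lambda$ by a $p^n$-th root and assume $v(\lambda)\ge\beta-\alpha$. Then
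\[
\Tr_{E/F}(\lambda y)-y=\sum_{h\in\Gal(E/F)}h(\lambda)(hy-y)
\]
has valuation at least $\beta$. So $\bar x$ is congruent modulo $\upi^\beta$ to an element of $\OO_F$, and hence to an element of the dense subring $k[\upi^{1/p^\infty}]$. Lifting this congruence gives \eqref{onestep}. Since $H$ fixes $f$ and $\Ainf/u^\beta$ is $p$-torsion free, $x'$ is $H$-fixed modulo $u^\beta$. This proves the claim.

Apply the claim repeatedly along a sequence $2\delta=\alpha_0>\alpha_1>\cdots$ with all $\alpha_n>\delta$. We get $x=\sum_np^nf_n+u^\delta\sum_np^nz_n$ with $f_n\in W(k)[u^{1/p^\infty}]$ and $z_n\in\Ainf$. It remains to discard the monomials of exponent at least $\delta$.
\end{proof}

The polynomials $X^{p^n}-\varpi$ are irreducible over $K$, so some $\tau\in G_K$ satisfies $\tau(\upi)=\epsilon\upi$. Then $\tau(u^i)=[\epsilon^i]u^i$.

\begin{lem}\label{nocancel}
Let $y=\sum_{0<i<\delta}a_iu^i$ be a series with $\tau y-y\in u^\delta\Ainf$. Then every $a_i$ is zero.
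\end{lem}

\begin{proof}
In the expansion $\xi=\sum p^n[\xi_n]$ we have $v(\xi_0)=e$ and $v(\xi_1)=0$, so $v_r(\varphi^j\xi)=\min(1,rep^j)$ for $j\in\Z$. Also $\varphi^s(\mu)=\varphi^s(\xi)\varphi^{s-1}(\mu)$, and $0\le v_r(\varphi^s\mu)\le rp^sv(\epsilon-1)$, which tends to $0$ as $s\to-\infty$. Hence
\begin{equation}\label{vmu}
v_r(\varphi^s\mu)=\sum_{j\le s}\min(1,rep^j)\qquad(s\in\Z).
\end{equation}
For fixed $s$ this is $O(\log r)$ as $r\to\infty$.

We have $\tau y-y=\sum_ib_i$ with $b_i=a_iu^i([\epsilon^i]-1)$. Write $i=mp^s$ with $m$ an integer prime to $p$. Then $[\epsilon^i]-1$ is a unit multiple of $\varphi^s(\mu)$, since the quotient lies in the local ring $\Ainf$ and has residue $m$.

Take $r$ irrational, and let $s_0$ be the largest integer with $rep^{s_0}\le1$. Put $\sigma(i)=\min(v_p(i),s_0)$ for $i\in\Q$, and $\kappa=ep/(p-1)$. Summing \eqref{vmu}, we find for $a_i\ne0$ that
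\[
v_r(b_i)=\bigl(v_p(a_i)+v_p(i)-\sigma(i)\bigr)+r\,w(i),\qquad w(i)=i+\kappa p^{\sigma(i)} .
\]
The first bracket is an integer and $w(i)$ is rational, so $v_r(b_i)$ determines $w(i)$. Since $v_p(\kappa)\ge1$, we have $\sigma(w(i))=\sigma(i)$. Therefore $w(i)$ determines $i=w(i)-\kappa p^{\sigma(w(i))}$.

Thus the nonzero $b_i$ have pairwise distinct valuations, and only finitely many of these lie below any given bound. It follows that $v_r(\tau y-y)=\min_iv_r(b_i)$. If some $a_i$ is nonzero, then for this $i$ and all irrational $r>0$,
\[
r\delta\le v_r(\tau y-y)\le v_r(b_i)=v_p(a_i)+ri+v_r(\varphi^{v_p(i)}\mu).
\]
Dividing by $r$ and letting $r\to\infty$ gives $\delta\le i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
The field $K_0$ embeds in $\Bbar^{G_K}$. Conversely, after multiplication by a power of $p$, an invariant lifts to some $x\in\Ainf$. By Lemma~\ref{baire}, $x$ is $G_K$-fixed modulo some $u^{2\delta}$. By Lemma~\ref{descent}, $x\equiv a_0+y$ modulo $u^\delta$, with $a_0\in W(k)$ and $y=\sum_{0<i<\delta}a_iu^i$. Then $\tau y-y\in u^\delta\Ainf$, so $y=0$ by Lemma~\ref{nocancel}. Hence $x=a_0$ in $\Bbar$.
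\end{proof}

\subsection{Conditions for crystalline representations}

\begin{lem}\label{dwork}
Let $\MM$ be a BKF $G_K$-module of rank $d$ with $\dim_{K_0}(\MM_{\Bbar})^{G_K}=d$. Every $K_0$-basis $\overline\bff$ of $(\MM_{\Bbar})^{G_K}$ lifts to a tuple $\bff$ of $G_K$-fixed vectors in $\MM\otimes\Bcris^+$ such that $\varphi(\bff)=\bff\Phi$ for some $\Phi\in\GL_d(K_0)$. In particular $V(\MM)$ is crystalline, and $\bff$ is a basis of $\Dcris(V(\MM))$.
\end{lem}

\begin{proof}
The Frobenius of $\Bbar$ is bijective, and $\tilde\xi$ is a unit of $\Bbar$. So $\varphi$ is bijective on $\MM_{\Bbar}$ and on its invariants, and $\varphi(\overline\bff)=\overline\bff\Phi$ with $\Phi\in\GL_d(K_0)$.

On the $p$-adic Banach space $(\MM\otimes\Bcris^+)^d$, consider the operator $\Psi(\bfz)=\varphi(\bfz)\Phi^{-1}$. It commutes with $G_K$, and maps the lattice $(\MM\otimes\Acris)^d$ into $p^{-c}(\MM\otimes\Acris)^d$ for some $c$. Since $u^{pe}\in p\Acris$, for all $\bfz$ and $\delta$ we have
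\begin{equation}\label{contract}
\Psi^n(u^\delta\bfz)=u^\delta\bfz_n,\qquad\text{where }\ \bfz_n=u^{(p^n-1)\delta}\,\Psi^n(\bfz)\longrightarrow0 .
\end{equation}

Lift $\overline\bff$ to $\bfx\in\MM[\frac1p]^d$. The tuple $\Psi(\bfx)-\bfx$ lies in $\MM[1/p\tilde\xi]^d$ and vanishes over $\Bbar$, so it has the form $u^\delta\bfz$. By \eqref{contract}, the limit
\[
\bff=\lim_n\Psi^n(\bfx)=\bfx+u^\delta\sum_{n\ge0}\bfz_n
\]
exists. It lifts $\overline\bff$ and is fixed by $\Psi$. For $g\in G_K$, the entries of $g\bfx-\bfx$ lie in $\p\,\MM[\frac1p]$, so \eqref{contract} also gives $g\bff-\bff=\lim_n\Psi^n(g\bfx-\bfx)=0$.

The $d$ vectors of $\bff$ lie in $(\MM\otimes\Bcris)^{G_K}=\Dcris(V(\MM))$. They are independent over $K_0$ because their reductions are, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
(a)$\Rightarrow$(b). Base change the last assertion of Proposition~\ref{compare} along $\Bcris^+\to\Bbar$.

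(b)$\Rightarrow$(c). By Theorem~\ref{inv}, a fixed $\Bbar$-basis $\overline\bff$ of $\MM_{\Bbar}$ is a $K_0$-basis of the invariants, which therefore have dimension $d$. Let $\bff$ be the lift given by Lemma~\ref{dwork}. Choose a basis $\bfm$ of $\MM$, and write $\varphi(\bfm)=\bfm P$ and $\bff=\bfm Y$. The element $y=\det Y\in\Bcris^+$ maps to a unit of $\Bbar$, so its image in $\cKur$ is nonzero. It satisfies
\[
\varphi(y/t)=\frac{\det\Phi}{p\det P}\cdot(y/t).
\]
If $\theta(y)=0$, then $y/t\in\BdR^+$, and Lemma~\ref{frob} gives $y\in t\Bcris^+$. This is impossible, since $t$ maps to $0$ in $\cKur$. So $\theta(y)\ne0$, and the image of $\bff$ is a fixed basis of $\MM_{\Cp}$.

(c)$\Rightarrow$(a). We have $\MM\simeq\MM(T)$ by part (1), and $T$ is crystalline by Lemma~\ref{dwork}.
\end{proof}

\begin{rem}
In (b) and (c) one may replace $(G_K,K_0)$ by $(I_K,\cKur)$. Indeed, $I_K$ is the absolute Galois group of $K'=K\cKur$, and $V$ is crystalline over $K$ if and only if it is crystalline over $K'$ \cite[\S5.1]{Fo2}. In that case a basis of $\DdR(V)$ is a $K'$-basis of $(V\otimes\BdR)^{I_K}$, so $\MM(T)$ is the same for both fields. Thus (a) is unchanged on passing to $K'$, and we can apply the theorem over $K'$.
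\end{rem}

\subsection{The Fargues-Fontaine-Scholze functor}
We now restate the result in terms of the functor $\eta_{FFS}$ of \cite{Du}, whose definition we recall. Let $D$ belong to the category $\MF^{wa}_K(\varphi,N,G_K)$ of weakly admissible filtered $(\varphi,N,G_K)$-modules. Fargues and Fontaine \cite[Chapter 10]{FF} attach to $D$ two equivariant bundles $\E_0$ and $\E_1$ on their curve. Away from $\infty$, both have module of sections $(D\otimes\Bst)^{\varphi=1,N=0}$. Their completed stalks at $\infty$ are $\mathrm{Fil}^0(D_K\otimes_K\BdR)$ and $D_K\otimes_K\BdR^+$ respectively. Then $\eta_{FFS}(D)$ is the BKF $G_K$-module up to isogeny given by the pair
\[
\bigl(H^0(\E_0),\ \widehat\E_{1,\infty}\bigr)=\bigl(V_{\mathrm{st}}(D),\ D_K\otimes_K\BdR^+\bigr),
\]
where $V_{\mathrm{st}}(D)=(D\otimes\Bst)^{\varphi=1,N=0}\cap\mathrm{Fil}^0(D_K\otimes_K\BdR)$.

\begin{cor}\label{rational}
The functor $\eta_{FFS}$ is fully faithful, and its essential image consists of the arithmetic modules. The essential images of the weakly admissible filtered $(\varphi,N)$-modules and $\varphi$-modules are described by the conditions in Theorem~\ref{main}(2) and (3) respectively.
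\end{cor}

\begin{proof}
By the Colmez-Fontaine theorem \cite{CF} and (M), $V_{\mathrm{st}}$ is an equivalence from $\MF^{wa}_K(\varphi,N,G_K)$ to de Rham representations, with $D_K=\DdR(V_{\mathrm{st}}(D))$. It identifies the two subcategories with the log-crystalline and the crystalline representations. So $\eta_{FFS}(D)$ is the isogeny class of $\MM(T)$ for any stable lattice $T\subset V_{\mathrm{st}}(D)$. The conditions on the three specializations of $\MM$ depend only on $\MM[\frac1p]$, and the result follows from Theorem~\ref{main}.
\end{proof}

\section{The dimension condition for general Breuil-Kisin-Fargues modules}\label{secdim}

Here we use one more fact from \cite[\S5.1]{Fo}: an element $x\in\Ainf$ with $\theta\varphi^n(x)=0$ for all $n\ge0$ is divisible by $\mu$.

\begin{lem}\label{invt}
The ring $\Bbar$ is a domain in which $t\ne0$, and $\Bbar[\frac1t]^{G_K}=K_0$.
\end{lem}

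\begin{proof}
By (G), the function $v_\infty(x)=\lim_{r\to\infty}v_r(x)/r=\inf_nv(x_n)$ is a nonnegative valuation on $\Ainf[\frac1p]$. So $\p=\{v_\infty>0\}$ is prime, and $\mu\notin\p$ by \eqref{vmu}. Recall that $t$ is a unit multiple of $\mu$.

Consider an invariant $x/t^j$ with $j\ge1$; after scaling by a power of $p$, we may take $x\in\Ainf$. By induction on $j$ and Theorem~\ref{inv}, it suffices to show that $\mu$ divides $x$ in $\Bbar$. Choose $\delta$ as in Lemma~\ref{baire}, and put $z_n=\theta\varphi^n(x)$. Then
\[
v(gz_n-\chi(g)^jz_n)\ge2p^n\delta\qquad(g\in G_K,\ n\ge0).
\]
By (T), the coboundary map from $\Cp(-j)$ to the Banach space of continuous $1$-cocycles is a continuous bijection. Its inverse is bounded by the open mapping theorem. Hence $v(z_n)\ge2p^n\delta-c$ with $c$ independent of $n$. After multiplying $x$ by a further power of $p$, we may assume that $v(z_n)\ge p^n\delta+(2n+1)e$ for all $n\ge0$.

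For $n\geq 0$ let $\eta_n=\mu/\varphi^{-n}(\xi)\in\Ainf$. For $m\ge0$, the element $\theta\varphi^m(\eta_n)$ is $0$ if $m\ne n$, and is $(\zeta_p-1)p^n$ if $m=n$. Choose $b_n\in C$ with
\[
\theta([b_n])^{p^n}=\frac{z_n}{(\zeta_p-1)p^{2n}} .
\]
Then $v(b_n)\ge\delta$, so $y=\sum_np^n[b_n]\eta_n$ lies in $u^\delta\Ainf\subset\p$. By construction $\theta\varphi^n(x-y)=0$ for all $n\ge0$. Hence $x-y\in\mu\Ainf$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
Put $V=T[\frac1p]$. If the invariants have dimension $d$, Lemma~\ref{dwork} shows that $V$ is crystalline and $\Dcris(V)\subset\MM\otimes\Bcris^+$. So $\DdR(V)\otimes_K\BdR^+\subset\MM\otimes\BdR^+$, and $\MM(T)\subset\MM$ by Theorem~\ref{fargues}.

Conversely, let $T$ be crystalline with $\MM(T)\subset\MM$. These free modules agree after inverting $\mu$. By Proposition~\ref{compare} and the first assertion of Lemma~\ref{invt},
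\[
\Dcris(V)\otimes_{K_0}\Bbar=\MM(T)_{\Bbar}\ \subset\ \MM_{\Bbar}\ \subset\ \Dcris(V)\otimes_{K_0}\Bbar[\tfrac1t].
\]
By Lemma~\ref{invt}, both outer terms have invariants $\Dcris(V)$, and hence so does $\MM_{\Bbar}$. The last assertion of the theorem is the example below.
\end{proof}

\begin{exam}
Let $\MM=\Z_p(-1)\otimes\Ainf$. It has a basis $m$ with $\varphi(m)=m$ and $gm=\chi(g)^{-1}m$. An element $xm\in\MM_{\Bbar}$ is fixed exactly when $x/t$ is fixed, so $(\MM_{\Bbar})^{G_K}=K_0\,tm$ by Lemma~\ref{invt}. This space has dimension $1$. On the other hand $\MM_{\Cp}=\Cp(-1)$ has no nonzero fixed vector by (T), so $\MM$ is not arithmetic. The vector $tm$ is not a $\Bbar$-basis, since it vanishes in $\MM_{\cKur}$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{Be}
L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

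\bibitem{BMS}
B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 219--397.

\bibitem{CL}
B.~Cais and T.~Liu, \emph{On $F$-crystalline representations}, Doc. Math. \textbf{21} (2016), 223--270.

\bibitem{CF}
P.~Colmez and J.-M. Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. \textbf{140} (2000), 1--43.

\bibitem{Du}
H.~Du, \emph{Arithmetic Breuil-Kisin-Fargues modules and comparison of integral $p$-adic Hodge theories}, arXiv:1910.02939.

\bibitem{EG}
M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, with Appendix F by T.~Gee and T.~Liu, arXiv:1908.07185.

\bibitem{FF}
L.~Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

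\bibitem{Fo}
J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem{Fo2}
J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque \textbf{223} (1994), 113--184.

\bibitem{Gao}
H.~Gao, \emph{Breuil-Kisin modules and integral $p$-adic Hodge theory}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1905.08555.

\bibitem{LB}
J.~Le~Borgne, \emph{Optimisation du th\'eor\`eme d'Ax-Sen-Tate et application \`a un calcul de cohomologie galoisienne $p$-adique}, Ann. Inst. Fourier \textbf{60} (2010); arXiv:0901.0682.

\bibitem{Liu}
T.~Liu, \emph{A note on lattices in semi-stable representations}, Math. Ann. \textbf{346} (2010), 117--138.

\bibitem{Oz}
Y.~Ozeki, \emph{Lattices in crystalline representations and Kisin modules associated with iterate extensions}, Doc. Math. \textbf{23} (2018), 497--541.

\bibitem{SW}
P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, Princeton University Press, 2020.

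\bibitem{Ta}
J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem{Wi}
J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 59--89.

\end{thebibliography}

\end{document}
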